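\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\err}{err}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathbb{J}}

\begin{document}

\title{The query complexity of learning monoidal transducers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aristote showed that deterministic transducers with outputs in a suitable noetherian monoid can be learned from membership and equivalence queries. Under the same assumptions, we learn an $n$-state transducer over $k$ letters with at most $n+1$ equivalence queries and $O(kn(n+r)+n\log m)$ membership queries, where $r$ bounds the rank of the outputs and $m$ the length of the counter-examples. Among deterministic learners with that many equivalence queries this is optimal, up to a factor $O(\log\log m)$ in the last term. Noetherianity cannot be dropped in general. It can be dropped for a class that contains all groups, all trace monoids and $(\R_+,+)$. There, a randomized learner needs only $O(kn^2\log n)$ queries, whatever the outputs and the counter-examples.
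\end{abstract}

\maketitle

\section{Introduction}

A \emph{monoidal transducer} is a deterministic automaton whose transitions carry elements of a monoid $M$. It computes a partial function $L$ from words to $M$ by multiplying the elements met along a run. Free monoids give the subsequential transducers, and the monoid $(\R_+,+)$ gives deterministic automata with costs. We ask how many queries are needed to learn such a machine in Angluin's model \cite{Ang87}. A \emph{membership query} returns the value of $L$ on a word. An \emph{equivalence query} submits a transducer, and the teacher either accepts it or returns a word on which it is wrong.

\subsection*{Learning with outputs in a monoid}
Vilar solved the learning problem for free monoids \cite{Vil96}. Aristote \cite{Ari25} extended this, through the categorical framework of \cite{CPS21}, to right-noetherian monoids that have greatest common left-divisors and satisfy two cancellation laws. His main theorem bounds the number of updates to the prefixes of an observation table by $3n+\rho$, and to its suffixes by $n+\rho$. Here $n$ is the number of states of the minimal transducer, and $\rho$ is a sum over these states of \emph{ranks}, that is, lengths of chains of divisors (see Remark~\ref{rem:rho}). With $k$ letters and counter-examples of length at most $m$, this amounts to $O(n+\rho)$ equivalence queries and $O(km(n+\rho)^2)$ membership queries.

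We know of no better bound in that generality. For automata without outputs, Rivest and Schapire need only $n$ equivalence queries and $O(kn^2+n\log m)$ membership queries \cite{RS93}, and there are polynomial bounds in which $m$ does not appear \cite{CF20}. Ranks play no role when outputs can be divided, as for deterministic automata weighted over a semifield \cite{DHM11,PKS24}. The recent algorithm of \cite{BLS26} covers commutative semirings, but does not learn minimal deterministic machines.

\subsection*{What outputs can hide}
Take as outputs injections $\N\to\N$ under composition. Consider a transducer with one state, in which the letter $a$ outputs a cyclic permutation $\pi$ of $\{0,\dots,r\}$, and whose termination value $\sigma$ is $x\mapsto x+r$. Then $L(a^j)=\pi^j\sigma$ discloses only the point $\pi^j(r)$. The underlying automaton is trivial, yet $\pi$ has to be uncovered one value at a time. The cause is that $\sigma$ cannot be cancelled on the right. Our lower bounds exploit this phenomenon, which disappears in submonoids of groups.

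\subsection*{Structure and contributions}
Section~\ref{sec:prelim} fixes the setting and defines the rank $r$ of a transducer. For the minimal transducer of a total function, $r$ is the largest term of the sum $\rho$. The next three sections prove the following.
\begin{itemize}
\item Under the assumptions of \cite{Ari25}, $n+1$ equivalence queries and $O(kn(n+r)+n\log m)$ membership queries suffice (Theorem~\ref{thm:upper}). In particular the number of equivalence queries does not depend on the outputs.
\item For one fixed monoid satisfying these assumptions and $k\ge3$, every deterministic learner with $n+1$ equivalence queries needs
\[ \Omega\Bigl(kn(n+r)+\frac{n\log m}{1+\log_k\log m}\Bigr) \]
membership queries, for $m$ up to doubly exponential in $n$ (Theorem~\ref{thm:lower}). The terms in $r$ and $m$ bound the total number of queries of any deterministic learner. Without noetherianity, learning can be impossible (Proposition~\ref{prop:impossible}).
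\item If $M$ lies in a group in which its left-gcds remain greatest lower bounds, noetherianity is not needed. The dependence on ranks becomes logarithmic, and randomization removes the dependence on both ranks and counter-examples (Theorem~\ref{thm:cone}).
\end{itemize}

\section{Monoids and transducers}\label{sec:prelim}

\subsection{Monoids}
Let $M$ be a monoid with unit $\varepsilon$, and let $M+1=M\sqcup\{\bot\}$ with $\bot$ absorbing. We say that $\delta$ \emph{left-divides} $\upsilon$ if $\upsilon\in\delta M$. A \emph{left-gcd} of a non-empty family is a common left-divisor that every common left-divisor left-divides. The family is \emph{left-coprime} if $\varepsilon$ is a left-gcd.

\begin{defi}[admissible monoid]
$M$ is \emph{admissible} if
\begin{enumerate}
\item $\upsilon x=\upsilon y$ implies $x=y$;
\item any two elements have a left-gcd;
\item if $(x_i)$ is a finite left-coprime family and $\upsilon x_i=\nu x_i$ for all $i$, then $\upsilon=\nu$.
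\end{enumerate}
\end{defi}

The \emph{standing assumptions} of \cite[Section 4]{Ari25} are the following: (3) for arbitrary families; the existence of left-gcds of non-empty countable families, unique up to invertibles; and that $\upsilon x_i=\upsilon y_i$ for all $i$ implies $x_i=\chi y_i$ for all $i$, with $\chi$ invertible. Applied to the families $(\varepsilon,x)$ and $(\varepsilon,y)$, the last assumption gives (1). So all the monoids considered there are admissible.

By (1), $xy=\varepsilon$ implies $yx=\varepsilon$, since $xyx=x$. Left-gcds are therefore unique up to an invertible factor on the right.

\begin{defi}[rank]
The \emph{rank} $\rk\upsilon$ is the supremum of the lengths $j$ of chains $\upsilon=\upsilon_0,\dots,\upsilon_j$ in which $\upsilon_i=\upsilon_{i+1}x_i$ with $x_i$ not invertible. $M$ is \emph{right-noetherian} if there is no infinite such chain.
\end{defi}

Assume $M$ admissible. A \emph{row} on a finite set $T$ is a map $f\colon T\to M+1$. It is \emph{dead} if all its values are $\bot$, and \emph{live} otherwise. Divisibility notions for a live row refer to its defined values. Two rows are \emph{proportional}, written $f\sim g$, if $f=\lambda h$ and $g=\mu h$ for some row $h$ and some $\lambda,\mu\in M$.

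\begin{lem}\label{lem:factor}
Every live row factors as $\lambda R$ with $R$ left-coprime. In any such factorization $\lambda$ is a left-gcd of the row, and $R$ is unique up to an invertible factor on the left.
\end{lem}
\begin{proof}
Write $f=\lambda R$ with $\lambda$ a left-gcd. If $x$ left-divides $R$, then $\lambda x$ left-divides $\lambda$, so $x$ is invertible. Conversely, let $f=\lambda R$ with $R$ left-coprime. A left-gcd of $f$ has the form $\lambda x$, and $x$ left-divides $R$ by (1). So $x$ is invertible and $\lambda$ is a left-gcd. Uniqueness follows from that of left-gcds and from (1).
\end{proof}

Thus $f\sim g$ exactly when both rows are dead, or both are live with a common left-coprime factor $R$. So $\sim$ is an equivalence relation, and it is clearly preserved by restriction.

\begin{lem}[transfer]\label{lem:transfer}
Let $f\sim g$ be rows on $T\cup\{t\}$, with $f|_T=\lambda R$ and $g|_T=\mu R$ for a live left-coprime $R$. For every $y\in M+1$, we have $f(t)=\lambda y$ if and only if $g(t)=\mu y$.
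\end{lem}
\begin{proof}
Write $f=\lambda'h$ and $g=\mu'h$. By Lemma~\ref{lem:factor}, $h|_T=\delta R$ for some $\delta$. By (3), $\lambda=\lambda'\delta$ and $\mu=\mu'\delta$. By (1), both equalities are equivalent to $h(t)=\delta y$.
\end{proof}

\subsection{Monoidal transducers}
Let $A$ be an alphabet of $k$ letters, with empty word $e$. An \emph{$M$-transducer} is a partial deterministic automaton over $A$ with an initialization value, an output on each transition, and a termination value at some of the states, all in $M$. Its value on a word is the product of these elements along the run, and is $\bot$ if the run or the termination value is missing.

A transducer is \emph{minimal} if its states are reachable and recognize left-coprime functions, no two of which differ only by an invertible factor on the left. Under the standing assumptions this characterizes the minimal transducer of \cite[Section 3.4]{Ari25}.

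Throughout, the target $L\colon A^*\to M+1$ is recognized by a transducer $\A$ with $n\ge1$ states, and $L_s$ is the function recognized from the state $s$.

\begin{defi}[rank of a transducer]
The rank of a state $s$ is $\rk L_s(e)$ if $L_s(e)\ne\bot$. Otherwise it is the largest rank of a defined value $L_s(t)$ with $|t|<n$, or $0$ if there is none. The rank $r$ of $\A$ is the largest rank of a state.
\end{defi}

We write $m\ge2$ for a bound on the length of the counter-examples received. Our learners know none of $n$, $r$ and $m$.

\section{Active learning with few equivalence queries}\label{sec:upper}

Let $M$ be admissible. We combine the discrimination trees of Kearns and Vazirani \cite{KV94}, the binary search of Rivest and Schapire \cite{RS93}, and the divisibility check of \cite{Vil96,Ari25}. The transfer lemma will show that every counter-example yields a new state, and that each branch of the tree pays for the rank of only one state.

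\subsection{The tree and the hypothesis}
The \emph{row of a word $p$} on $T\subseteq A^*$ is $t\mapsto L(pt)$. The learner maintains a set of words $Q$, initially empty, and a tree whose inner nodes are labelled by words called \emph{tests}. The root has the test $e$. Let $T_v$ be the set of tests at the strict ancestors of a node $v$. Each node $v$ other than the root stands for a $\sim$-class of rows on $T_v$, and is live or dead accordingly. Siblings stand for distinct classes. The words of $P=\{e\}\cup QA$ are stored in the leaves.

To \emph{sift} a word $p$, start at the root. At an inner node with test $t$, query $L(pt)$ and move to the child that stands for the class of the row of $p$, creating it as a leaf if necessary. When $p$ creates a live leaf, it becomes the \emph{representative} of that leaf. If $p$ was not in $Q$, it is then added to $Q$ and the words $pa$, $a\in A$, are sifted in turn. To \emph{refine} a leaf with a word $t$, make it an inner node with test $t$ and sift its words one step further, beginning with the representative if there is one.

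The learner starts by sifting $e$. The set $Q$ is always prefix-closed, and consists of the representatives of the live leaves. Words that lead $\A$ to the same state have proportional rows on every set, so they go to the same leaf. The dead nodes form a path. Hence
\[ |Q|\le n,\qquad |P|\le kn+1,\qquad\text{and there are at most $n+1$ leaves.} \]

For $p\in P$, let $[p]$ be the representative of its leaf, or $\bot$ if that leaf is dead. For $q\in Q$, let $T_q$ be the set of tests above its leaf. By Lemma~\ref{lem:factor} we can choose left-coprime rows $R_q$ and elements $\lambda(p)$ such that
\[ L(pt)=\lambda(p)R_q(t)\qquad\text{whenever $[p]=q$ and $t\in T_q$.} \]

A \emph{divisibility issue} consists of $q\in Q$, a letter $a$ with $[qa]\neq\bot$, and $t\in T_{[qa]}$ such that $L(qat)$ is defined and not left-divisible by $\lambda(q)$. The learner resolves it by refining the leaf of $q$ with $at$.

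When no issue remains, $\lambda(q)$ left-divides the left-gcd $\lambda(qa)$ whenever $[qa]\ne\bot$, say $\lambda(qa)=\lambda(q)\eta(q,a)$. The \emph{hypothesis} $\Hy$ has state set $Q$, initial state $e$ and initialization value $\lambda(e)$. It has termination values $R_q(e)$, and $a$-transitions from $q$ to $[qa]$ with output $\eta(q,a)$. If $Q=\emptyset$, it is the empty transducer.

Let $H$ be the function of $\Hy$, and $H_q$ the function recognized from $q$. For an arbitrary word $u$, let $[u]$ be the state of $\Hy$ after $u$, or $\bot$. Since $Q$ is prefix-closed, this extends the previous notation, and
\begin{equation}\label{eq:H}
H(pt)=\lambda(p)H_{[p]}(t)\qquad(p\in P,\ [p]\ne\bot,\ t\in A^*).
\end{equation}

\subsection{Counter-examples}
Set $\err(w)=1$ if $H(w)\neq L(w)$, and $\err(w)=0$ otherwise. By convention $\err(\bot t)=0$. Note that $\err(q)=0$ for $q\in Q$. A \emph{witness} is a pair $(p,t)$ with $p\in P$ and $\err(pt)\ne\err([p]t)$.

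\begin{lem}\label{lem:witness}
\leavevmode
\begin{enumerate}
\item If $(p,t)$ is a witness, refining the leaf of $p$ with $t$ enlarges $Q$.
\item Given $u,t$ with $\err(ut)\ne\err([u]t)$, one finds a witness whose second component is a suffix of $ut$ with $O(\log(|u|+2))$ membership queries.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $[p]=\bot$, then $L(pt)\ne\bot$ and a new live leaf appears. Otherwise let $q=[p]$ and $y=H_q(t)$. By \eqref{eq:H}, exactly one of $L(pt)=\lambda(p)y$ and $L(qt)=\lambda(q)y$ holds. By Lemma~\ref{lem:transfer}, the rows of $p$ and $q$ on $T_q\cup\{t\}$ are not proportional.

(2) If $Q=\emptyset$, take $(e,ut)$. Otherwise write $u=a_1\cdots a_j$ and
\[ \beta_i=\err([a_1\cdots a_i]\,a_{i+1}\cdots a_j\,t). \]
Since $\beta_0\ne\beta_j$, binary search finds $i$ with $\beta_i\ne\beta_{i+1}$. Then $q=[a_1\cdots a_i]$ is not $\bot$, and $(qa_{i+1},\,a_{i+2}\cdots a_jt)$ is a witness.
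\end{proof}

Part (2) applies to a counter-example $w$, with $u=w$ and $t=e$.

One precaution is needed for partial functions. If the witness $(p,t)$ has $[p]=\bot$, then $L(pt)$ will be the first defined value of its row, and the teacher could make its rank large. So the learner first \emph{shortens} $t$, by means of the next lemma. The result is still a witness.

\begin{lem}\label{lem:short}
Given a witness $(p,t)$ with $[p]=\bot$ and $|t|\le m$, one can find $t'$ with $|t'|<n$ and $L(pt')\ne\bot$. Doing so up to $n$ times takes $O(kn^2+n\log m)$ membership queries in total, and no equivalence query.
\end{lem}
\begin{proof}
Keep a second tree for the domain of $L$, viewed as a function into the trivial monoid. It has no divisibility issues, and we do not shorten its witnesses. Its hypothesis $\mathcal K$ has at most $n$ states.

If $\mathcal K$ rejects $pt$, then $pt$ is a counter-example for $\mathcal K$. Otherwise take a shortest $t'$ such that $\mathcal K$ accepts $pt'$, so that $|t'|<n$, and query $L(pt')$. Either we are done, or $pt'$ is a counter-example for $\mathcal K$. After a counter-example, enlarge $\mathcal K$ by Lemma~\ref{lem:witness} and repeat.

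Altogether there are at most $n$ refinements, caused by words of length at most $m+2n$. So the second tree has at most $n+1$ tests and stores at most $kn+1$ words.
\end{proof}

The learner alternates between resolving divisibility issues and processing a counter-example. It is summarized in Appendix~\ref{app}.

\subsection{Complexity}

\begin{lem}\label{lem:depth}
At any time, the path from the root to a stored word $p$ has at most $2n+1+r$ inner nodes. If $M$ is right-noetherian, this path cannot grow forever, even if $r$ is infinite.
\end{lem}
\begin{proof}
Set aside the root, the nodes whose test came from a witness, and the nodes with at least two children. There are at most $1+n+n$ of these. Let $v$ be any other inner node on the path, with test $t$. It comes from a divisibility issue at some $q\in Q$. So $v$ is live, and $p$ leads $\A$ to a state $s$.

Since $v$ has only one child, the rows of $p$ and $q$ on $T_v\cup\{t\}$ are proportional to each other, hence to the restriction of $L_s$. The value $L(qt)$ is defined and is not left-divisible by the left-gcd of the row of $q$ on $T_v$. By Lemma~\ref{lem:transfer}, $L_s(t)$ is defined and is not left-divisible by the left-gcd of $L_s|_{T_v}$. Thus the left-gcd of $L_s$ on the tests seen so far drops to a proper left-divisor at $v$.

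Along the path, these left-gcds form a chain of left-divisors. The chain starts at $L_s(t_0)$, where $t_0$ is the first test on which $L_s$ is defined. If $L_s(e)\ne\bot$, then $t_0=e$. Otherwise $t_0$ labels a dead node, so it was shortened and $|t_0|<n$. In both cases $\rk L_s(t_0)\le r$, and both claims follow.
\end{proof}

\begin{thm}\label{thm:upper}
Let $M$ be admissible, and let $L$ be recognized by a transducer with $n$ states and rank $r$. If $M$ is right-noetherian or $r$ is finite, the learner terminates and returns a minimal transducer for $L$. It makes at most $n+1$ equivalence queries, on hypotheses with at most $n$ states, and
\[ O\bigl(kn(n+r)+n\log m\bigr) \]
membership queries.
\end{thm}
\begin{proof}
Each counter-example enlarges $Q$, so there are at most $n$ of them. Processing them costs $O(kn^2+n\log m)$ queries, by Lemmas~\ref{lem:witness} and~\ref{lem:short}. Each refinement lengthens the path of one of the at most $kn+1$ stored words, and a stored word is queried once for each inner node on its path. Lemma~\ref{lem:depth} therefore gives termination, and bounds these queries by $(kn+1)(2n+1+r)$.

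At the end $H=L$, so $L(qt)=\lambda(q)H_q(t)$ for all $q\in Q$ and all $t$. Cancelling $\lambda(q)$ shows that $H_q$ extends $R_q$, so $H_q$ is left-coprime. If $H_q=\chi H_{q'}$, the rows of $q$ and $q'$ are proportional on every set, so $q=q'$. All states are reachable, so $\Hy$ is minimal.
\end{proof}

The learner uses the same operations as that of \cite{Ari25}: products, binary left-gcds, left-division, and comparison of rows up to an invertible factor.

\section{Lower bounds}\label{sec:lower}

In this section learners are deterministic unless stated otherwise. They may know all the parameters and submit hypotheses of any size. In each proof, the teacher keeps at least two targets consistent with its answers, using counter-examples of length at most $m$, until the stated number of queries has been made.

\subsection{A monoid of injections}
Let $\J$ be the monoid of injections $f\colon\N\to\N$ such that $f(x)-x$ is eventually constant, with $(fg)(x)=f(g(x))$. Its elements have finite descriptions.

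\begin{lem}\label{lem:J}
$\J$ satisfies the standing assumptions and is right-noetherian. The rank of $f$ is the number of points outside its image.
\end{lem}
\begin{proof}
Injections cancel on the left. The images of the elements of $\J$ are exactly the cofinite sets, and $f$ left-divides $g$ if and only if the image of $f$ contains that of $g$. This gives the rank, and noetherianity. A left-gcd of a non-empty family is any element whose image is the union of the images. So a family is left-coprime exactly when its images cover $\N$, and such a family cancels on the right.
\end{proof}

\subsection{The dependence on the rank}

\begin{prop}\label{prop:rank}
Let $k,n\ge2$ and $m\ge n+\log_2(r+1)$. Learning total $\J$-transducers with $n$ states and rank at most $r$ requires at least $(k-1)(n-1)\lfloor r/2\rfloor$ queries in total. A randomized learner that never errs requires at least half as many in expectation.
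\end{prop}
\begin{proof}
Let $h=\lfloor r/2\rfloor$ and fix two letters $a,b$. Let $\gamma_a$ and $\gamma_b$ permute $\{0,\dots,2h\}$ by $x\mapsto2x$ and $x\mapsto2x+1$ modulo $2h+1$, and fix all other points. Let $\gamma_c=\varepsilon$ for the other letters, and extend $\gamma$ multiplicatively to words. Let $\sigma(x)=x+2h$, so that $\rk\sigma\le r$.

The targets have states $s_1,\dots,s_{n-1},z$ and start in $s_1$. The letter $a$ leads from $s_i$ to $s_{\min(i+1,n-1)}$. A letter $c\neq a$ leads from $s_i$ to $z$ with output
\[ \pi_{i,c}=\prod_{0\le j<h}(2j\ \ 2j+1)^{\theta(i,c,j)}, \]
a product of transpositions selected by secret bits $\theta(i,c,j)$. Each letter $c$ loops on $z$ with output $\gamma_c$, and $z$ has termination value $\sigma$. All other outputs, initialization and termination values are $\varepsilon$.

A word that reaches $z$ has a value $\pi_{i,c}\gamma_u\sigma$. The image of $\gamma_u\sigma$ meets $\{0,\dots,2h\}$ only in $\gamma_u(2h)$, so this value depends on at most one bit. As $u$ ranges over $\{a,b\}^l$, the point $\gamma_u(2h)$ ranges over $2^l$ consecutive residues. Taking $l=\lceil\log_2(r+1)\rceil$, we see that each bit is \emph{revealed} by the value of some word of length at most $m$.

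On a membership query, the teacher fixes the one bit involved. On an equivalence query, it picks a free bit, fixes it so that the hypothesis is wrong on the word revealing it, and returns that word. Each query thus fixes at most one of the $(k-1)(n-1)h$ bits.

Against a randomized learner, draw the bits uniformly, and let the teacher return the first revealing word, in a fixed order, on which the hypothesis is wrong. The hypothesis is right on each undisclosed bit with probability at most $1/2$. So, conditionally on the past, a query discloses at most two new bits on average. All bits must be disclosed before the learner stops.
\end{proof}

\begin{rem}\label{rem:rho}
In \cite[Section 4]{Ari25}, $\rho$ is defined as the sum of the ranks of the left-gcds of the $L_s$ in the minimal transducer. Taken literally this is $0$, because the $L_s$ are left-coprime. The resulting bound of $O(kn^2m)$ queries would contradict Proposition~\ref{prop:rank} for $k=n=2$ and large $r$. The proof given there measures the ranks of the termination values, so we read $\rho$ as $\sum_s\rk L_s(e)$, the sum being over the states that have a termination value.
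\end{rem}

\begin{prop}\label{prop:impossible}
The monoid of all injections of a countably infinite set into itself satisfies the standing assumptions. No learner identifies all its two-state transducers in finitely many queries, even over one letter.
\end{prop}
\begin{proof}
The first claim is proved as in Lemma~\ref{lem:J}, with infinite sets in place of cofinite ones. Take the set to be $\Z\sqcup X$ with $X$ countably infinite. Let $\gamma$ add $1$ on $\Z$ and fix $X$, and let $\sigma$ have image $\{-1\}\sqcup X$. Let $\pi$ exchange $2j$ and $2j+1$ for $j$ in a secret subset of $\N$. The function $a^{i+1}\mapsto\pi\gamma^i\sigma$ is recognized with two states. Each of its values depends on at most one of infinitely many bits, and each bit is revealed by some word. So the previous teacher can play forever, and its answers are consistent with any assignment that extends the bits it fixes.
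\end{proof}

\subsection{The dependence on the counter-examples}
We next hide one transposition along a very long word, in such a way that it can only be located by binary search.

\begin{prop}\label{prop:length}
Let $k\ge3$ and $m\ge\max(2^{18},2n)$. Set $d=\lfloor\frac12\log_2m\rfloor$ and $\ell=\lceil\log_{k-1}d\rceil$. Learning total $\J$-transducers with at most $n$ states and rank $0$ requires at least $\lfloor n/(\ell+2)\rfloor\,(d-1)$ queries in total.
\end{prop}
\begin{proof}
Let $\#,0,1$ be letters. Choose a set $X$ of $d$ words of length $\ell$ without $\#$, and let $Y=\{0,1\}^d$. Order $Y\times X$ lexicographically. Let $W=W_1\cdots W_N$ be the concatenation of the \emph{blocks} $\#xy$ in the order of $(y,x)$, followed by one more $\#$. Since $\ell\le d$ and $d\ge9$,
\[ N\le d2^d(2d+1)+1\le4^d/2\le m/2. \]

Identify the first $2N+2$ integers with the pairs $(j,b)$, where $0\le j\le N$ and $b\in\{0,1\}$. Let $\tau_j$ exchange $(j,0)$ and $(j,1)$. For a letter $c$, let $f_c\in\J$ send $(j,b)$ to $(j-1,b)$ if $j\ge1$ and $W_j=c$, and add $2N+2$ to every other integer. Extend $f$ multiplicatively to words. Then
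\begin{equation}\label{eq:comm}
\tau_jf_c=\begin{cases}f_c\tau_{j+1}&\text{if $j<N$ and $W_{j+1}=c$,}\\ f_c&\text{otherwise.}\end{cases}
\end{equation}

\emph{One gadget.} For a secret $(y,x)$, let $i$ be the position in $W$ of the last letter of $x$ in the block $\#xy$. The gadget uses $\ell+1$ states to detect the occurrences of $\#x$ in its input. On a letter $c$ it outputs $f_c\tau_i$ if $c$ completes such an occurrence, and $f_c$ otherwise. All its termination values are $\varepsilon$. Moving the transpositions to the right with \eqref{eq:comm}, we find that its value on $u$ is
\[ F(u)=f_u\prod_{j\in E(u)}\tau_j,\qquad E(u)=\{j\ge i: u\text{ ends with }\#x\,W_{i+1}\cdots W_j\}. \]
The word $\#x\,W_{i+1}\cdots W_j$ is the factor of $W$ from the start of the secret block to position $j$.

Let $x(u)$ consist of the $\ell$ letters that follow the last $\#$ of $u$, if they exist. Suppose that $x(u)$ is undefined or differs from $x$. Then any suffix of $u$ as in the definition of $E(u)$ contains $\#$ at least twice. The last two $\#$ of $u$ then delimit a block. That block occurs only once in $W$, so $u$ alone determines $j$, say $j=j(u)$. Moreover, the blocks at which a factor of $W$ can start, if it is to end at $j(u)$, contain $\#$ at least twice and be a suffix of $u$, form an interval $I(u)$ of $Y\times X$. We let $I(u)$ be empty if there is no such factor. Hence, when $x\ne x(u)$,
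\[ F(u)=f_u\tau_{j(u)}\ \text{ if }(y,x)\in I(u),\qquad F(u)=f_u\ \text{ otherwise.} \]
These two values differ, since $f_u$ is injective.

\emph{The teacher.} It maintains a set $Y'\times X'$ of consistent secrets. On a membership query $u$, it deletes $x(u)$ from $X'$. It deletes from $Y'$ the at most two $y$ for which $I(u)$ contains part but not all of $\{y\}\times X$. Now $F(u)$ depends only on $y$ and takes at most two values, and the teacher keeps the more frequent one.

On an equivalence query, it splits $Y'$ as evenly as possible into $\{y<y_0\}$ and $\{y\ge y_0\}$. Let $u$ be the suffix of $W$ that begins at the first block of $y_0$. Then $F(u)=f_u$ on the first part and $F(u)=f_u\tau_N$ on the second. The teacher keeps a part on which the hypothesis is wrong, and returns $u$.

Each query lowers $|X'|$ by at most one and divides $|Y'|+2$ by at most two. After $d-2$ queries we therefore still have $|X'|\ge2$ and $|Y'|\ge3$, and one more query can be answered in this way. Distinct $y$ give distinct functions, so a gadget requires $d-1$ queries.

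\emph{Many gadgets.} Take $g=\lfloor n/(\ell+2)\rfloor$ gadgets with independent secrets, and further states $s_1,\dots,s_g$ with $s_1$ initial. From $s_h$, the letter $\#$ enters the $h$-th gadget and the other letters lead to $s_{\min(h+1,g)}$. These states and transitions all carry $\varepsilon$. A membership query concerns at most one gadget. An equivalence query is answered inside any gadget that has received fewer than $d-1$ queries, by a word of length at most $g+N\le m$. Once a gadget has received $d-1$ queries, its secret is fixed among the consistent ones.
\end{proof}

For $k=3$ and $d=2^{n-2}$, this gives $2^{n-2}-1$ queries. So, unlike for automata, no bound polynomial in $k$, $n$ and $r$ alone is possible.

\subsection{Optimality}
The remaining term $kn^2$ comes from the known trade-off between the two kinds of queries for automata \cite{BDG97,KGV23}. We include that argument so that it applies to our model.

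\begin{thm}\label{thm:lower}
Let $k\ge3$, $n\ge8$ and $m\ge\max(2^{18},2n,n+\log_2(r+1))$. Let $\ell=\Theta(1+\log_k\log m)$ be as in Proposition~\ref{prop:length}, and assume $\ell\le n-2$. A learner for $\J$-transducers with at most $n$ states and rank at most $r$ that makes at most $n+1$ equivalence queries must make
\[ \Omega\Bigl(kn(n+r)+\frac{n\log m}{\ell}\Bigr) \]
membership queries.
\end{thm}
\begin{proof}
Let $h=\lceil3n/4\rceil$ and $h'=\lfloor n/4\rfloor$, and fix a letter $a$. For $0\le i<h$ and $c\ne a$, choose a secret $j(i,c)\in\{0,\dots,h'-1\}$. Consider the function equal to $\varepsilon$ on the words $a^ica^{j(i,c)}$ and undefined elsewhere. It is recognized with $h+h'=n$ states and rank $0$.

The teacher keeps a set of candidates for each $j(i,c)$. While that set has at least two elements, it answers $\bot$ on $a^ica^j$ and deletes $j$. On an equivalence query, it takes a set with two candidates $j,j'$ and returns $a^ica^j$. It commits to $j$ if the hypothesis is undefined on this word, and to $j'$ otherwise. At least $(k-1)h-n-1$ sets must therefore be reduced by $h'-1$ membership queries each, which makes $\Omega(kn^2)$ membership queries.

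In particular the equivalence queries are within a constant factor of the membership queries. Propositions~\ref{prop:rank} and~\ref{prop:length} give the other two terms.
\end{proof}

In this range, Theorems~\ref{thm:upper} and~\ref{thm:lower} agree up to a constant whenever $\log m=O(k(n+r))$ or $\log m\le k^{O(1)}$. Otherwise they differ by at most the factor $\ell$ in the last term.

\section{Active learning without noetherianity}\label{sec:cone}

\subsection{Complete cones}

\begin{defi}[complete cone]
Let $M$ be a submonoid of a group $G$, and write $g\le h$ when $g^{-1}h\in M$. We call $M$ a \emph{complete cone} if every non-empty countable subset of $M$ has a greatest lower bound in $G$ for this preorder.
\end{defi}

Such a bound lies in $M$, since $\varepsilon$ is a lower bound, and it is a left-gcd. So complete cones satisfy the standing assumptions. Multiplication on the left by an element of $G$ preserves $\le$ and greatest lower bounds.

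\begin{exa}
Every group is a complete cone in itself. So are $\R_+\subseteq\R$ and $\N^{\N}\subseteq\Z^{\N}$, which are not noetherian.

A trace monoid, and in particular a free monoid, is a complete cone in its right-angled Artin group. Indeed, any two elements of that group with a common upper bound have a least one \cite{CL02}. Let $\delta$ be the left-gcd of $X\subseteq M$ and let $g\in G$ be a lower bound of $X$. The least upper bound of $g$ and $\varepsilon$ is a common left-divisor of $X$ in $M$, so $g\le\delta$.
\end{exa}

Let $M$ be a complete cone. We run the learner of Section~\ref{sec:upper} over $G$, where all ranks vanish, there is no divisibility issue, and shortening is unnecessary. Its hypotheses are $G$-transducers, whereas the teacher accepts only $M$-transducers. Each hypothesis will be either converted or refuted without an equivalence query. The same scheme was used to learn weighted automata over $\Z$ and over number rings through their fields of fractions \cite{BCSW24,AGPS25}. The conversion is the usual pushing of outputs \cite{Cho03}.

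\begin{lem}\label{lem:push}
Suppose that all defined values of $H$ lie in $M$. Then $H$ is recognized by an $M$-transducer whose states are the $q\in Q$ with $H_q$ somewhere defined, and in which $q$ recognizes a left-coprime function $\delta_q^{-1}H_q$ with $\delta_q\in G$.
\end{lem}
\begin{proof}
By \eqref{eq:H}, the defined values of $\lambda(q)H_q$ lie in $M$. So those of $H_q$ have a greatest lower bound $\delta_q$, and $\lambda(q)\delta_q\in M$. Moreover $\delta_q\le\eta(q,a)\delta_{[qa]}$, because the right side is the greatest lower bound of some of the values of $H_q$. Hence the initialization value $\lambda(e)\delta_e$, the outputs $\delta_q^{-1}\eta(q,a)\delta_{[qa]}$ and the termination values $\delta_q^{-1}H_q(e)$ all lie in $M$. Their products telescope, and $\delta_q^{-1}H_q$ has greatest lower bound $\varepsilon$.
\end{proof}

If instead $H(w)\in G\setminus M$ for some $w$, then $w$ is a counter-example. It may however be very long. We give two ways to deal with this.

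\subsection{Bounding the length by a rank}
Let $\bar r$ be the largest rank in $M$ of a defined value $L(u)$ with $|u|<2n$.

\begin{lem}\label{lem:detlength}
If $\bar r$ is finite and $H$ has a value in $G\setminus M$, then a counter-example of length $O(n(\bar r+1))$ can be found with at most $n$ membership queries.
\end{lem}
\begin{proof}
Consider only the states $q$ with $H_q$ somewhere defined. For each, query $L(qt_q)$, where $t_q$ is a shortest word in the domain of $H_q$. Note that $|qt_q|<2n$. If none of these words is a counter-example, each $H(qt_q)$ lies in $M$ and has rank at most $\bar r$.

Suppose that all defined $H(qt)$ with $|t|\le n+n\bar r+1$ lie in $M$. For $n\le j\le n+n\bar r+1$, let $\delta_j(q)$ be a greatest lower bound of the defined $H_q(t)$ with $|t|\le j$. The elements $\lambda(q)\delta_j(q)$ form a chain of left-divisors of $H(qt_q)$, so they drop at most $\bar r$ times. Hence there is a step $j$ at which none drops, and then
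\[ \delta_j(q)\le\delta_{j+1}(q)\le\eta(q,a)\,\delta_j([qa]) \]
for all transitions between the states considered. By induction on $|t|$, we get $\delta_j(q)\le H_q(t)$ whenever the latter is defined. So every defined $H(t)$ is above $\lambda(e)\delta_j(e)\in M$, a contradiction. A shortest word with value in $G\setminus M$ therefore has the required length.
\end{proof}

\subsection{Counter-examples of arbitrary length}
The next proof uses two tests. The first is the halving method \cite{Lit88}, and it works when the errors of the hypothesis are governed by a finite automaton. The second adapts the random subproducts of \cite{BCFLS95}, and it works in all other cases.

\begin{lem}\label{lem:random}
Over a group, any counter-example can be turned into a witness with an expected number $O(kn\log(n+1))$ of membership queries.
\end{lem}
\begin{proof}
Let $w=a_1\cdots a_j$ be the counter-example. We may assume $Q\ne\emptyset$. To \emph{check} a pair $(u,t)$ means to query $\err(ut)$ and $\err([u]t)$ and, if they differ, to find a witness by Lemma~\ref{lem:witness} and stop. A check costs two queries, except for a successful one, which costs $O(\log(|u|+2))$.

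\emph{Reduction to loops.} Let $\beta_i=\err([a_1\cdots a_i]a_{i+1}\cdots a_j)$, so that $\beta_0=1$ and $\beta_j=0$. As before, any $i$ with $\beta_i\ne\beta_{i+1}$ gives a witness. Cut $\{0,\dots,j\}$ into at most $n+1$ intervals, on each of which $[a_1\cdots a_i]$ stays in one strongly connected component of $\Hy$ or equals $\bot$. Query $\beta$ at their endpoints. We get a witness, or one of these intervals $\{i_0,\dots,i_1\}$ with $\beta_{i_0}=1$ and $\beta_{i_1}=0$.

In the latter case, set $q=[a_1\cdots a_{i_1}]$ and $t=a_{i_1+1}\cdots a_j$, so that $q\ne\bot$ and $\err(qt)=0$. Let $\Lambda=\{v:[qv]=q\}$ be the monoid of loops at $q$. For $i_0\le i\le i_1$, choose a word $x_i$ of length less than $|Q|$ that leads $\Hy$ from $q$ to $[a_1\cdots a_i]$. Set $v_i=x_ia_{i+1}\cdots a_{i_1}\in\Lambda$.

We now describe a \emph{trial}, with a parameter $N>|Q|$. It always costs $O(kN\log N)$ queries, and if $N>n$ it finds a witness with probability at least $1/4$. For the analysis we assume $N>n$, and make $\A$ complete with exactly $N$ states by adding sinks that have outputs $\varepsilon$ and no termination value.

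\emph{Preparation.} A \emph{frame} is a complete transition table on $N$ states with a chosen state. There are $N^{kN+1}$ frames. A state $s$ of a frame is \emph{recurrent} if for all $v\in\Lambda$ there is $v'\in\Lambda$ with $s\cdot vv'=s$. Words of $\Lambda$ send recurrent states to recurrent states. From any state, some word of $\Lambda$ of length less than $N^2$ leads to a recurrent one: take a shortest path in the product with $\Hy$. Appending one such word for each frame in turn, we build $x\in\Lambda$, of length $2^{O(kN\log N)}$, that sends the chosen state of every frame to a recurrent state. In particular the state $s_0$ of $\A$ after $qx$ is recurrent.

For a word $u$ with $[u]\ne\bot$, let $s$ be the state of $\A$ after $u$. Let $\Delta=\alpha^{-1}\eta$, where $\alpha$ and $\eta$ are the outputs accumulated on $u$ by $\A$ and $\Hy$. Reading a further letter multiplies $\Delta$ on each side by an element that depends only on $s$, $[u]$ and the letter. So, from a given pair of states, every word acts injectively on $\Delta$. If $[u]=q$, then
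\begin{equation}\label{eq:delta}
\err(ut)=0\iff L_s(t)=\Delta H_q(t).
\end{equation}
Let $C$ be the set of pairs $(s,\Delta)$ of the words $qxv$ with $v\in\Lambda$, and let $(s_0,\Delta_0)$ be the pair of $qx$. Call the situation \emph{flat} if $H_q(t)=\bot$, or if $C$ has at most one pair for each $s$. By \eqref{eq:delta}, in a flat situation $\err(qxvt)$ depends only on $s_0\cdot v$, for $v\in\Lambda$.

\emph{First test.} To \emph{probe} $i$ means to check $(qxx_i,\,a_{i+1}\cdots a_j)$. Unless it finds a witness, this determines $\beta_i$ and shows that $\beta_i=\err(qxv_it)$. Probe $i_0$ and $i_1$. Let $V$ be the set of frames with accepting states that accept $v_{i_0}$ and reject $v_{i_1}$. While $V\ne\emptyset$, do the following. The majority vote of $V$ on $v_i$ goes from $1$ at $i_0$ to $0$ at $i_1$, so it changes between some $i$ and $i+1$. Probe both. If $\beta_i\ne\beta_{i+1}$, we have a witness. Otherwise the vote differs from $\beta$ at one of the two indices. Delete from $V$ the automata that differ from $\beta$ there, which are at least half of $V$.

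As $|V|\le2^NN^{kN+1}$, there are $O(kN\log N)$ rounds. In a flat situation, the automaton of $\A$ started in $s_0$, with suitable accepting states, computes $v\mapsto\err(qxvt)$ on $\Lambda$. It is never deleted, so the test finds a witness.

\emph{Second test.} For each frame, with chosen state $s$, consider the strongly connected component of $(s,q)$ in the product with $\Hy$. For each vertex $c$ of this component, choose shortest words $y_c$ from $(s,q)$ to $c$ and $z_c$ from $c$ to $(s,q)$. Let $Y\subseteq\Lambda$ collect, over all frames, the words $y_cz_c$ and the words $y_c\,a\,z_{c\cdot a}$ for the edges inside the component. These words have length at most $2N^2$, and $K=|Y|$ is $2^{O(kN\log N)}$. Draw words $u_1,\dots,u_K\in Y$ and bits $b_1,\dots,b_K$, independently and uniformly. Set $z=u_1^{b_1}\cdots u_K^{b_K}$ and check $(qxz,t)$. This costs $O(kN\log N)$ queries, and succeeds if $\err(qxzt)=1$.

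Assume that the situation is not flat. We claim that for each $(s,\Delta)\in C$, some word of $Y$ fixes $s$ and changes $\Delta$. Suppose not, and consider the frame $(\A,s)$. Let $\Delta_c$ be the value obtained from $\Delta$ along $y_c$. Both $y_c\,a\,z_{c\cdot a}$ and $y_{c\cdot a}z_{c\cdot a}$ restore $\Delta$, so by injectivity $a$ sends $\Delta_c$ to $\Delta_{c\cdot a}$. Hence every word of $\Lambda$ that fixes $s$ also fixes $\Delta$. Let $v\in\Lambda$ lead from $(s_0,\Delta_0)$ to $(s,\Delta)$. By recurrence, some $v'\in\Lambda$ leads from $s$ to $s_0$. Since $v'v$ fixes $(s,\Delta)$ and $v$ acts injectively, $v'$ leads from $(s,\Delta)$ to $(s_0,\Delta_0)$. So all of $C$ is reachable from $(s,\Delta)$. Now take $(s',\Delta')$ and $(s',\Delta'')$ in $C$. By recurrence, some word of $\Lambda$ leads from $s'$ to $s$. It sends both pairs to $(s,\Delta)$, so $\Delta'=\Delta''$. The situation is then flat, a contradiction that proves the claim.

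Call $i$ \emph{critical} if, after $qxu_1^{b_1}\cdots u_{i-1}^{b_{i-1}}$, the word $u_i$ fixes the state of $\A$ and changes $\Delta$. By the claim, each $i$ is critical with probability at least $1/K$, conditionally on the earlier draws. So a critical index exists with probability at least $1-(1-1/K)^K>1/2$. Flipping the bit of the first critical index is a measure-preserving involution of this event. It keeps the final state of $\A$ and, by injectivity, changes the final $\Delta$. Since $H_q(t)\ne\bot$, \eqref{eq:delta} shows that at least one of any two paired outcomes has $\err(qxzt)=1$. So the test succeeds with probability at least $1/4$.

\emph{Conclusion.} A trial runs both tests. Start with $N=|Q|+1$, and double $N$ after every eight failed trials. Once $N>n$, each level fails with probability at most $(3/4)^8<1/8$, while $N\log N$ at most quadruples from one level to the next. The expected cost is therefore $O(kn\log(n+1))$.
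\end{proof}

\begin{thm}\label{thm:cone}
Let $M$ be a complete cone, noetherian or not, and let $L$ be recognized by an $M$-transducer with $n$ states. Its minimal transducer can be learned with at most $n+1$ equivalence queries, all on $M$-transducers with at most $n$ states, in either of the following ways:
\begin{enumerate}
\item deterministically, with finitely many membership queries, and with $O(kn^2+n\log(m+\bar r))$ of them if $\bar r$ is finite;
\item by a randomized learner that never errs, with an expected number $O(kn^2\log(n+1))$ of membership queries.
\end{enumerate}
\end{thm}
\begin{proof}
Run the learner over $G$. If the hypothesis has a value in $G\setminus M$, take a word with such a value as the counter-example. Otherwise submit the $M$-transducer of Lemma~\ref{lem:push}. Each counter-example enlarges $Q$, so there are at most $n$ of them, and the tree costs $O(kn^2)$ queries. For (1), choose the learner's own counter-examples as in Lemma~\ref{lem:detlength}, and process all counter-examples by Lemma~\ref{lem:witness}. For (2), process them by Lemma~\ref{lem:random}.

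The states of the accepted transducer are reachable and recognize left-coprime functions $\delta_q^{-1}H_q$. No two of these differ only by a left factor, even in $G$, since distinct words of $Q$ lie in distinct leaves. So this transducer is minimal.
\end{proof}

Theorem~\ref{thm:cone} bounds queries, not running time. The learner must decide whether $H$ takes its values in $M$ and compute the $\delta_q$, and the queries in (2) can be exponentially long. If $M$ is noetherian, and the group operations, membership in $M$ and binary left-gcds are computable, as for trace monoids, then the iteration in the proof of Lemma~\ref{lem:detlength} performs both tasks effectively.

\section{Summary and future work}

For the class of monoids of \cite{Ari25}, the outputs have no effect on the number of equivalence queries needed. They add $\Theta(knr)$ membership queries, and they make a dependence on the length of counter-examples unavoidable for deterministic learners. Over complete cones, randomization removes both costs and noetherianity is not needed.

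Three questions remain. We have not closed the gap of $O(\log\log m)$ between the last terms of Theorems~\ref{thm:upper} and~\ref{thm:lower}. We do not know whether Theorem~\ref{thm:cone}(2) holds deterministically, or without its logarithmic factor. Finally, our lower bounds in $r$ and $m$ rely on the failure of right-cancellation, while Theorem~\ref{thm:cone} relies on a group. This leaves open the cancellative monoids that are not complete cones.

\appendix
\section{The learner of Theorem~\ref{thm:upper}}\label{app}

\begin{enumerate}
\item Create a root with test $e$, set $Q=\emptyset$, and sift $e$.
\item While there are $q\in Q$, $a\in A$ with $[qa]\ne\bot$, and $t\in T_{[qa]}$ such that $L(qat)$ is defined and not left-divisible by $\lambda(q)$, refine the leaf of $q$ with $at$.
\item Build $\Hy$ and submit it. If it is accepted, return it.
\item Turn the counter-example into a witness $(p,t)$ by Lemma~\ref{lem:witness}.
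\item If $[p]=\bot$, replace $t$ with the word given by Lemma~\ref{lem:short}.
\item Refine the leaf of $p$ with $t$ and go to step 2.
\end{enumerate}

\end{document}
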